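# Families of Siegel cusp forms from Serre vanishing and Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Andreatta, Iovita and Pilloni that finite slope Siegel cuspidal eigenforms deform over the full weight space. The main point is the projectivity of the module of families of cusp forms. We deduce it from Serre's vanishing theorem and the identity $U_p\circ\mathrm{Frob}=1$.

## 1. Introduction

Fix an odd prime $p$ and integers $g\ge2$, $N\ge3$ with $p\nmid N$. Put $d=g(g+1)/2$. Let $Y_{\rm Iw}/\mathbb Q_p$ classify principally polarized abelian $g$-folds $A$ with level $N$ structure and a full isotropic flag $H_1\subset\dots\subset H_g\subset A[p]$. Let $T\subset \mathrm{GL}_g$ be the diagonal torus and $\mathcal W$ the rigid space of characters of $T(\mathbb Z_p)$. Let $\mathbb H$ be the polynomial ring in $U_1,\dots,U_g$ over the spherical Hecke algebra away from $Np$. "Overconvergent" means "locally analytic overconvergent" in the sense of [AIP].

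We prove Theorems 1.1 and 1.2 of [AIP].

**Theorem A.** *Let $f$ be a cuspidal eigenform of weight $\kappa$ on $Y_{\rm Iw}$, with eigensystem $\Theta_f$. There are an affinoid neighbourhood $\mathcal U\subset\mathcal W$ of $\kappa$, a finite surjective map $\mathcal E_f\to\mathcal U$, and a faithful finite $\mathcal O(\mathcal E_f)$-module $\mathcal M$, projective over $\mathcal O(\mathcal U)$, with these properties.*

1. *$\mathcal E_f$ is equidimensional of dimension $g$.*
2. *$\mathbb H$ acts on $\mathcal M$ through a character $\Theta:\mathbb H\to\mathcal O(\mathcal E_f)$.*
3. *$\mathcal M$ consists of finite slope overconvergent cusp forms, and $f\in\mathcal M\otimes_\kappa\mathbb C_p$.*
4. *$\Theta$ specializes to $\Theta_f$ at a point $x_f$ above $\kappa$.*
5. *Let $\mu=(m_1\ge\dots\ge m_g)\in\mathbb Z^g\cap\mathcal U$ satisfy*
$$v_p(\Theta_f(U_i))<m_i-m_{i+1}+1\quad(i<g),\qquad v_p(\Theta_f(U_g))<m_g-d.$$
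*Then $\mathcal M\otimes_\mu\mathbb C_p$ consists of classical cusp forms, and every point above $\mu$ comes from a classical cuspidal eigenform.*

**Theorem B.** *There is an equidimensional eigenvariety $\mathcal E$, locally finite over $\mathcal W$. Its points above any $\kappa\in\mathcal W(\mathbb C_p)$ are the eigensystems of finite slope overconvergent cusp forms of weight $\kappa$. If $\mathcal E\to\mathcal W$ is unramified at the point of such an eigenform $f$, then a family of eigenforms over a neighbourhood of that point passes through $f$.*

*Numbering.* Our $U_i$ is attached to $H_i$. The inequalities printed in [AIP] are ours with $U_{p,i}=U_{g-i}$ for $i<g$. With the labelling of [AIP, §6.2] their indices must be reversed, because their criterion is applied to the weight $(-m_g,\dots,-m_1)$. For $g=2$ there is no difference.

### Previous proofs

The heart of the matter is that the Banach module of families of cusp forms is projective and commutes with specialization. The proof in [AIP] uses:

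- canonical subgroups and Hodge–Tate estimates in families;
- normalized formal models and their boundary charts;
- a dévissage of Banach sheaves;
- the vanishing modulo $p$ of the higher direct images of the cuspidal sheaf on the minimal compactification;
- an acyclicity theorem for Banach sheaves.

Brasca [Br] and Hernandez [He] extended this method to other groups. Diao–Rosso–Wu [DRW] and Boxer–Pilloni [BP] construct the sheaves from perfectoid Shimura varieties instead. Stroh [St] gave a short proof of the relative vanishing theorem at level prime to $p$ when $p\ge d$. Every proof of projectivity that I know goes through relative vanishing or a Fourier–Jacobi computation at the boundary.

### What is new

The proof below uses none of the five ingredients, and no perfectoid spaces. It has two main steps.

1. For forms vanishing to *high order* along the boundary, Serre vanishing contracts the Čech complex. A one-line perturbation identity then gives projectivity for all weights at once (Proposition 4).
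2. Frobenius multiplies the order of vanishing by $p$, and $U_g$ is its left inverse. So cusp forms are a *direct summand* of forms vanishing to any prescribed order (Theorem 5).

Overconvergence comes from topological compactness, without explicit radii. A textbook fact on highest weight modules replaces the analytic BGG resolution.

Several ideas are borrowed. The tubes in the frame bundle and the operators $\theta$ of §6 come from [AIP]. Germs along the Igusa tower are used in genus one in [GPR]. Soft overconvergence arguments appear in [KL] and [HLTT]. Lemma 3 is a Čech version of Katz expansions [Ka, §2.6]. Step 2 is in the spirit of Frobenius splitting [MR] and of the toric splitting in [AIP, §8.2].

### Quoted results

No result proved in [AIP] is used. Besides standard algebraic and rigid geometry and Koecher's principle, we quote the following.

**(FC1)** [FC, IV.6.7, V.2, V.5.8]. The level $N$ Siegel scheme has a smooth projective toroidal compactification $X/\mathbb Z_p$, with boundary $D$ and semi-abelian scheme $G$. The ordinary locus is dense in $X_{\mathbb F_p}$, and each geometric component of $D$ has points where $G$ is a torus. Some power $\mathcal L$ of the Hodge line bundle is globally generated, has a section $h$ lifting a power of the Hasse invariant, and has $\mathcal L(-E)$ ample for an effective divisor $E$ supported on $D$.

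**(FC2)** [FC, I.2.7, IV.5.7]. Over a normal noetherian base, homomorphisms of semi-abelian schemes extend from dense open sets. A semi-abelian scheme which is generically principally polarized abelian with level structure defines a map to $X$ exactly when, at each geometric point, the monodromy pairings along dominant traits lie in a single cone. The order of $D$ along a trait is a function of this pairing, homogeneous of degree one.

**(Sp)** [Bu, Theorems 3.3, 4.6]. Let $U$ be a compact operator on a projective Banach module $M$ over a reduced affinoid algebra. Here projective means a direct summand of an orthonormalizable module. The hypersurface $\det(1-zU)=0$ is admissibly covered by pieces finite over affinoid opens $\operatorname{Sp}R$. Each piece corresponds to a monic $\chi\in R[z]$ with unit constant term and a decomposition $M\hat\otimes R=\ker\chi(U)\oplus M'$. The first summand is finite projective, and $\chi(U)$ is invertible on $M'$.

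The last two inputs serve only for A(5), and [AIP] imports them too.

**(Int)** [Hi], [Pi, Appendix A]. The operators $U_i$, normalized as in §3, preserve integral $p$-adic modular forms, that is, unipotent-invariant functions on the formal ordinary Igusa tower.

**(Cl)** [PS], [BPS]; see also [BP]. For the finite rank automorphic bundle $\omega^\mu$, overconvergent sections in generalized $U_g$-eigenspaces of slope $<m_g-d$ are classical.

## 2. Neighbourhoods of the Igusa tower

We use Berkovich spaces over $\mathbb Q_p$, and describe subsets by their points in complete algebraically closed fields. A *domain* is a compact strictly analytic domain. "For small $v$" means for all sufficiently small rational $v>0$. We constantly use:

> $(*)$ If an open set contains the intersection of a decreasing family of compact sets, then it contains a member of the family.

For a scheme $Z$ over $X$, let $Z[v]$ be the set of points of $Z^{\rm an}$ that extend to integral points of $Z$ and satisfy $|h|\ge p^{-v}$. Pullbacks of $G,D,\mathcal L$ keep their names.

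### Igusa covers

Consider the scheme of closed immersions of groups $\iota:\mu_{p^n}^g\to G$. It is separated and of finite type, by Weil restriction. It is étale over $X$, by rigidity of groups of multiplicative type. Let $I_n$ be the union of the components on which the image of $\iota$ is generically isotropic. This includes the whole special fibre, which is a $\mathrm{GL}_g(\mathbb Z/p^n)$-torsor over the ordinary locus.

By Zariski's main theorem, $I_n$ is open in the normalization $X_n$ of $X$ in $I_n$. Its special fibre is open and closed in the ordinary locus of $X_n$, so $I_n[0]$ is open and closed in $X_n[0]$. Separate $I_n[0]$ from its complement in $X_n[0]$ by disjoint invariant open sets, the first inside $I_n^{\rm an}$.

By $(*)$, for small $v$ the first open set cuts out an open and closed part $\mathcal I_n(v)$ of $X_n[v]$. This part is finite étale over $X[v]$, with a free group action. Its degree is locally constant, so it is a torsor for small $v$.

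Let $\mathrm{Iw}\subset\mathrm{GL}_g(\mathbb Z_p)$ be the upper triangular Iwahori subgroup, with image $\Gamma_n$ modulo $p^n$. Put
$$\bar S=X_1/\Gamma_1,\qquad \mathcal S(v)=\mathcal I_1(v)/\Gamma_1 .$$
Then $\bar S_{\mathbb Q_p}$ is a normal compactification of $Y_{\rm Iw}$. The $\mathcal S(v)$ form a basis of neighbourhoods of the locus $\mathcal S(0)$ where $H_g$ is multiplicative. For small $v$, the map $\mathcal I_n(v)\to\mathcal S(v)$ is a $\Gamma_n$-torsor.

### Tubes

Let $N^\pm\subset\mathrm{GL}_g$ be the upper and lower unipotent subgroups. Let $P\to\bar S$ be the bundle of bases $e$ of $\operatorname{Lie}G$, and put $Q=P/N^+$. For dominant $\kappa$, sections of $\omega^\kappa$ are functions on $Q$ with $f(et)=\kappa(t)f(e)$ for $t\in T$. Taking dual bases in reverse order gives the conventions of [AIP].

At a point of $\mathcal S(0)$ the formal group $\hat G$ is a torus. Differentiation embeds $\operatorname{Hom}(\hat{\mathbb G}_m,\hat G)\cong\mathbb Z_p^g$ in $\operatorname{Lie}G$. Call a basis $e$ of this lattice *canonical* if $e_1(\mu_p),\dots,e_j(\mu_p)$ generate $H_j$ for each $j$. The canonical bases at a point form an $\mathrm{Iw}$-orbit. Let $\Sigma\subset Q^{\rm an}$ be the image of all canonical bases.

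For an integer $w\ge1$ and a rational $r>0$, define affinoid groups
$$\mathcal G_w=\{1+p^wy:|y|\le1\},\qquad J_w=\mathrm{Iw}\cdot\mathcal G_w,\qquad T_r=T(\mathbb Z_p)\cdot\{t:|t-1|\le p^{-r}\}.$$
By the Iwahori decomposition, the image of $J_w$ in $\mathrm{GL}_g/N^+$ is $\Phi_w=N_w^-\times T_w$, where $N_w^-=J_w\cap N^-$.

Put $n=w+1$. Cover $X_n$ by finitely many affine opens $V_\alpha$ on which $\mathcal L$, $\mathcal O(D)$ and $\mathcal O(E)$ are trivial. Over $I_n\otimes\mathbb Z/p^n$, the differential $d\iota$ is a basis of $\operatorname{Lie}G$. The scheme $(V_\alpha\cap I_n)\otimes\mathbb Z/p^n$ is closed in the affine scheme $V_\alpha\cap\{h\ne0\}$. So $d\iota$ lifts to a $g$-tuple $e_\alpha$ of sections on the latter.

For small $v$, the $e_\alpha$ are bases on $\mathcal I_n(v)\cap V_\alpha[v]$, and
$$e_\beta=e_\alpha(1+p^wy_{\alpha\beta}),\qquad y_{\alpha\beta}\equiv0 \bmod p\ \text{ on the formal completion of } I_n. \tag{1}$$
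By $(*)$, for small $v$ we have $|y_{\alpha\beta}|\le1$. Likewise the $\Gamma_n$-translates of the $e_\alpha$ differ from the $e_\beta$ by elements of $J_w$. Hence the sets $e_\alpha J_w$ glue and descend to a domain $\mathcal P_w(v)\subset P^{\rm an}$, which is a $J_w$-torsor over $\mathcal S(v)$. Its image $\Omega_w(v)\subset Q^{\rm an}$ is a bundle with fibre $\Phi_w$.

The set $\mathcal P_w(0)$ consists of the $\mathcal G_w$-translates of canonical bases. Since $J_{w+1}$ lies in the interior of $J_w$, the charts $e_\alpha$ show that $\mathcal P_w(v)$ is a neighbourhood of $\mathcal P_{w+1}(0)$. The same holds for $\Omega$. The $\Omega_w(v)$ have intersection $\Sigma$, so they form a basis of neighbourhoods of $\Sigma$.

### Overconvergent cusp forms

For a domain $\Omega$ over $\mathcal S(v)$, put $\operatorname{Cusp}(\Omega)=H^0(\Omega,\mathcal O(-D))$. Let $R$ be an affinoid algebra or $\mathbb C_p$, with a continuous character $\kappa:T(\mathbb Z_p)\to R^\times$. Such a character is analytic on $T_r$ for large $r$. Define
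$$M_w(v,R)=\{f\in\operatorname{Cusp}(\Omega_w(v))\hat\otimes R:\ f(et)=\kappa(t)f(e)\text{ for }t\in T(\mathbb Z_p)\},$$
and $M^\dagger(R)=\varinjlim M_w(v,R)$. Thus *an overconvergent cusp form is a germ along $\Sigma$ of a function of weight $\kappa$ vanishing on $D$.*

This is the space defined in [AIP, §5.3]. The domains $\mathcal{IW}_w^{o+}$ used there consist of frames congruent to Hodge–Tate frames, which on the ordinary locus are dual to $d\iota$. So they too are compact neighbourhoods shrinking to $\Sigma$. By $(*)$ they give the same germs.

## 3. Hecke operators and Frobenius

Use the antidiagonal symplectic form, and put
$$\tau_i=\operatorname{diag}(1_i,\,p^{-1}1_{2g-2i},\,p^{-2}1_i)\quad(i<g),\qquad \tau_g=\operatorname{diag}(1_g,\,p^{-1}1_g).$$
Let $\tau$ be a product of the $\tau_i$. Its Iwahori double coset defines a finite étale correspondence $p_1,p_2:C_\tau\to Y_{\rm Iw}$ with an isogeny $\pi:A\to A'$.

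Explicitly, let $x$ be a symplectic basis of the Tate module of $A$ adapted to the flag. The Tate modules and flags of the $A'$ are given by the bases $\pi(x)u\tau$, with $u\in\mathrm{Sp}_{2g}(\mathbb Z_p)$ upper unipotent.

Let $t$ be the upper left $g\times g$ block of $\tau$. Lift the correspondence to $Q$ by
$$q_1(y,e)=(p_1y,e),\qquad q_2(y,e)=(p_2y,\,d\pi(e)\,t).$$
Correspondences away from $Np$ lift in the same way, with $t=1$. The Hecke operators are $\operatorname{Tr}_{q_1}q_2^*$. For $\tau_i$ we divide by $p^{i(g+1)}$ if $i<g$, and by $p^d$ if $i=g$, to obtain $U_i$. The relations between double cosets hold for the lifted correspondences. In particular they commute, and $C_\tau C_{\tau'}=C_{\tau\tau'}$.

To handle the boundary, choose a normal projective $\mathbb Z_p$-model $\bar C$ of a correspondence $C$ on which both maps extend to $\bar S$. By (FC2), $\pi$ extends to an isogeny. Hence $q_1$ and $q_2$ extend over $\bar C_{\mathbb Q_p}$, and $p_1,p_2$ pull back the boundary to the same set.

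By normality and Stein factorization the trace extends, and its value at a point is a sum of values on the fibre, with multiplicities. By relative GAGA the same holds for analytic functions. Writing $C(\Omega)=q_2q_1^{-1}(\Omega)$, we get a bounded operator
$$\operatorname{Cusp}(\Omega')\to\operatorname{Cusp}(\Omega)\qquad\text{whenever } C(\Omega)\subset\Omega'.$$
Points off the boundary are dense in the domain $q_1^{-1}(\Omega)$. So such inclusions, and identities between operators, can be checked off the boundary.

**Lemma 1.** *Each of these correspondences satisfies $C(\Omega_w(0))\subset\Omega_w(0)$, and $C(\mathcal S(v))\subset\mathcal S(cv)$ for some constant $c$ and small $v$. If $\tau$ is a multiple of $\tau_1\cdots\tau_{g-1}$, then $C_\tau(\Omega_w(0))\subset\Omega_{w+1}(0)T_w$.*

*Proof.* Isogenies of degree prime to $p$ preserve canonical bases. For $C_\tau$, extend a canonical basis $e$ to a symplectic basis $x$. The first $g$ vectors of $\pi(x)u\tau$ span the Tate module of $\hat G'$. So $e'=d\pi(e)u_0t$ is canonical, where $u_0\in N^+(\mathbb Z_p)$ is the upper left block of $u$.

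For $\gamma\in\mathcal G_w$, write $u_0^{-1}\gamma u_0=n^-zn^+$ in $\mathcal G_w$, with $z\in T$. Then
$$d\pi(e\gamma)\,t\equiv e'\,(t^{-1}n^-t)\,z \pmod{N^+}.$$
Conjugation by $t^{-1}$ multiplies the entries below the diagonal by nonnegative powers of $p$. These powers are all positive in the last case of the lemma. This proves both assertions about $\Omega_w(0)$.

Ordinarity is invariant under isogeny, so $p_1^*h$ and $p_2^*h$ have the same zeros on $\bar C_{\mathbb F_p}$. The Nullstellensatz gives $|p_1^*h|^c\le\max(|p_2^*h|,p^{-1})$ for some $c$. Together with $C(\mathcal S(0))\subset\mathcal S(0)$ and $(*)$, this proves the remaining assertion. ∎

Thus $C(\Sigma)\subset\Sigma$. By $(*)$, $\mathbb H$ acts on cuspidal germs along $\Sigma$, and hence on $M^\dagger(R)$.

**Lemma 2 (Frobenius).** *Fix $w$. For small $v$ we have $C_{\tau_g}(\Omega_w(v))\subset\Omega_w(v/p)$, and there is a $T_w$-equivariant morphism $\phi:\Omega_w(v/p)\to\Omega_w(v)$ with*
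$$\phi^*D=pD,\qquad U_g\circ\phi^*=1 .$$

*Proof.* The space $C=C_{\tau_g}$ classifies Lagrangian complements $L$ to $H_g$ in $A[p]$, with $A'=A/L$. So $p_1$ has degree $p^d$.

Let $S_2=I_2/\Gamma_2$. Off the boundary and in characteristic zero, it classifies $A'$ with a Lagrangian subgroup $\tilde H\cong(\mathbb Z/p^2)^g$ and a flag $H'_\bullet$ in $\tilde H[p]$. This part of $S_2$ is $C$, via
$$A=A'/H'_g,\qquad H_j=(\tilde H\cap p^{-1}H_j')/H'_g,\qquad L=A'[p]/H'_g ,$$
and $p_2$ is the natural projection.

*The boundary.* The quotient $G'/H'_g$ is semi-abelian over $S_2$. In each fibre, $H'_g$ contains the $p$-torsion of the toric part. This is clear in characteristic $p$. In characteristic zero it holds because $H_g'$ is Lagrangian and the toric part is orthogonal to the finite part.

So the isogeny $G'\to G'/H'_g$ is multiplication by $p$ on toric parts. It pulls back the principal polarization to $p$ times the given one. Hence the monodromy pairings of the quotient are $p$ times those of $G'$. Cones are stable under scaling, so by (FC2) and normality $p_1$ extends to $S_2\to\bar S$, with $p_1^*D=p\cdot p_2^*D$. Choose $\bar C$ containing $S_2$ as an open subscheme.

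*The radius.* Put $\mathcal S_2(v)=\mathcal I_2(v)/\Gamma_2$. For small $v$, the map $p_2$ sends it isomorphically onto $\mathcal S(v)$. The group $H_g$ is multiplicative exactly when $\tilde H$ is, so $p_1^{-1}\mathcal S(0)=\mathcal S_2(0)$.

Modulo $p$, the group $H'_g$ is the kernel of Frobenius. Thus $p_1\equiv\mathrm{Frob}\circ p_2 \bmod p$ as maps $S_2\to X$, up to a rescaling of the level structure, which does not affect the Hasse invariant. In projective coordinates on $X$, this congruence says that certain $2\times2$ minors have absolute value at most $p^{-1}$ on $\mathcal S_2(0)$. By $(*)$ it persists modulo $p^{1/2}$ on $\mathcal S_2(v)$ for small $v$.

Hence $|p_1^*h|=|p_2^*h|^p$ near $\mathcal S_2(0)$. Applying $(*)$ again gives
$$p_1^{-1}\mathcal S(v)=\mathcal S_2(v/p)\qquad\text{for small } v.$$

*The tubes.* The isomorphism $d\pi:p_1^*P\to p_2^*P$ is $\mathrm{GL}_g$-equivariant and preserves canonical bases. Fix a small $v_0$. By $(*)$, for small $v$ it carries $p_1^*\mathcal P_{w+1}(v)\subset p_1^*\mathcal P_w(v)$ into $p_2^*\mathcal P_w(v_0)$. The two $J_w$-torsors therefore meet in every fibre, so they coincide.

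Thus $q_2:q_1^{-1}\Omega_w(v)\to\Omega_w(v/p)$ is an isomorphism. Put $\phi=q_1q_2^{-1}$. Then $U_g\phi^*=p^{-d}\operatorname{Tr}_{q_1}q_1^*=1$. ∎

## 4. Projectivity

Fix $w$, and put $n=w+1$ and $Z=X_n$. Since $\mathcal L$ is globally generated, $\bigoplus_{j\ge0}\mathcal L^j(-D)$ defines a coherent sheaf on $Z_{\mathbb F_p}\times\mathbb A^m$ for some $m$. Apply Serre vanishing over $\mathbb A^m$ to the ample bundle $\mathcal L(-E)$. We obtain $s\ge0$ such that, with $D'=D+sE$ and $\mathcal F=\mathcal L^s(-D')$,
$$H^i(Z_{\mathbb F_p},\mathcal F\otimes\mathcal L^j)=0\qquad(i>0,\ j\ge0). \tag{2}$$

Let $\check C_j$ be the $p$-adic completion of the ordered Čech complex of $\mathcal F\otimes\mathcal L^j$ for the cover $(V_\alpha)$. Let $(\check C(v),\partial)$ be the Čech complex of $\mathcal F$ for the cover $(V_\alpha[v])$ of $Z[v]$. Its elements are the sums $\sum a_jh^{-j}$ with $a_j\in\check C_j[1/p]$ and $|a_j|p^{jv}\to0$.

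Give $\check C(v)$ the quotient norm
$$\|a\|_v=\inf\max_j|a_j|p^{jv},$$
the infimum being over all such expressions. The same formula gives a submultiplicative norm on functions on each $V_{\alpha_0\dots\alpha_k}[v]$.

**Lemma 3.** *There is an operator $\sigma$ on $\check C(v)$, of degree $-1$ and norm at most $1$, with $\partial\sigma+\sigma\partial=1$ in positive degrees. Moreover $\|a\|_v\to\|a\|_0$ as $v\to0$, for each $a\in\check C(v_0)$ with $v_0>0$.*

*Proof.* The scheme $Z$ is normal and finite over $X$, and the ordinary locus is dense. So $h$ is not a zero divisor modulo $p$. Therefore $\check C_j$ and $\check C_j/h\check C_{j-1}$ are bounded complexes of completed free $\mathbb Z_p$-modules. By (2), both are exact in positive degrees modulo $p$, and hence exact in positive degrees.

By descending induction, such a complex is the direct sum of its $H^0$ and of complexes $[B\xrightarrow{1}B]$ with $B$ completed free. The map $\check C_j\to\check C_j/h\check C_{j-1}$ has a section over the summands $[B\to B]$, by projectivity. It has one over $H^0$ because $H^1(\check C_{j-1})=0$. So
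$$\check C_j=h\check C_{j-1}\oplus B_j$$
as complexes, with $B_0=\check C_0$. Each $B_j$ has a $\mathbb Z_p$-linear contraction in positive degrees.

Expanding each $a_j$ along these decompositions rewrites any element as $\sum b_jh^{-j}$ with $b_j\in B_j[1/p]$. This process does not increase $\max|a_j|p^{jv}$, and it kills the defining relations $(ha)h^{-j-1}-ah^{-j}$. So the expansion is unique, and $\|a\|_v=\max|b_j|p^{jv}$. This gives the limit statement. Define $\sigma$ coefficient by coefficient. ∎

Call a Banach representation of $T(\mathbb Z_p)$ *good* if it is an equivariant direct summand of $\mathcal B\hat\otimes\mathcal O(T_w)$, for some Banach space $\mathcal B$ with trivial action.

**Proposition 4.** *For small $v$, the space $H^0(\Omega_w(v),\mathcal O(-D'))$ is good.*

*Proof.* Extend the $y_{\alpha\beta}$ of (1) by zero from $\mathcal I_n(v)$ to $Z[v]$. The cocycle $1+p^wy_{\alpha\beta}$ then defines a bundle $\tilde\Omega\to Z[v]$ with fibre $\Phi_w$. Since $\|y_{\alpha\beta}\|_0\le p^{-1}$, Lemma 3 gives $\|y_{\alpha\beta}\|_v<1$ for small $v$.

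The action of $\mathcal G_w$ on $\mathcal O(\Phi_w)$ has a Taylor expansion
$$f((1+p^wy)x)=f(x)+\sum_{m\ne0}y^m(\nabla_mf)(x),$$
with $\|\nabla_m\|\le1$ for the supremum norm. Trivialize $\tilde\Omega$ over each intersection using the first index. The Čech complex of $\mathcal F$ on $\tilde\Omega$ is then $\check C(v)\hat\otimes\mathcal O(\Phi_w)$, with differential $\partial+\delta$, where
$$\|\delta\|\le\max\|y_{\alpha\beta}\|_v<1 .$$

So $1+\sigma\delta$ is invertible. The relation $(\partial+\delta)^2=0$ reads $\partial\delta=-\delta(\partial+\delta)$, and hence
$$\partial(1+\sigma\delta)=\partial+\delta-\sigma\partial\delta=(1+\sigma\delta)(\partial+\delta).$$
Both $\sigma$ and $\delta$ commute with right translation by $T(\mathbb Z_p)$. Thus $1+\sigma\delta$ gives an equivariant isomorphism
$$H^0(\tilde\Omega,\mathcal F)\cong H^0(Z[v],\mathcal F)\,\hat\otimes\,\mathcal O(N_w^-)\,\hat\otimes\,\mathcal O(T_w).$$
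The sections over $\mathcal I_n(v)$ form a direct summand, on which $h^s$ identifies $\mathcal F$ with $\mathcal O(-D')$. Their invariants under the finite group $\Gamma_n$ form a further summand. This summand is $H^0(\Omega_w(v),\mathcal O(-D'))$. ∎

The divisor $D'$ does not depend on $v$. This is what allows the next step.

**Theorem 5.** *For small $v$, the space $\operatorname{Cusp}(\Omega_w(v))$ is good. If $\kappa$ is analytic on $T_w$, then $M_w(v,R)$ is a direct summand of $\operatorname{Cusp}(\Omega_w(v))\hat\otimes R$. It is a projective Banach module, and for every $R\to R'$,*
$$M_w(v,R)\hat\otimes_RR'=M_w(v,R').$$

*Proof.* Choose $k$ with $D\le D'\le p^kD$. By Lemma 2, the composite
$$\operatorname{Cusp}(\Omega_w(v))\xrightarrow{\ (\phi^*)^k\ }H^0\big(\Omega_w(v/p^k),\mathcal O(-D')\big)\xrightarrow{\ U_g^k\ }\operatorname{Cusp}(\Omega_w(v))$$
is the identity. The middle term is good by Proposition 4, so the outer term is good.

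The group $T(\mathbb Z_p)$ is Zariski dense in $T_w$. So $f\mapsto f(1)\kappa$ projects $\mathcal B\hat\otimes\mathcal O(T_w)\hat\otimes R$ onto its $\kappa$-eigenspace. Composing with the equivariant inclusion and retraction gives a projector from $\operatorname{Cusp}(\Omega_w(v))\hat\otimes R$ onto $M_w(v,R)$. This projector commutes with base change. Finally, every $\mathbb Q_p$-Banach space is orthonormalizable for an equivalent norm. ∎

## 5. The eigenvariety

By Lemmas 1 and 2, we can fix $a\ge1$ such that the correspondence $C$ of $\tau_1\cdots\tau_{g-1}\tau_g^a$ satisfies
$$C(\mathcal S(v))\subset\mathcal S(v/p)\ \text{ for small }v,\qquad C(\Omega_w(0))\subset\Omega_{w+1}(0)T_w. \tag{3}$$
Put $U=U_1\cdots U_{g-1}U_g^a$.

**Proposition 6.** *Let $\kappa$ be analytic on $T_r$, let $w>r$, and let $v$ be small. Then $U$ is a compact endomorphism of $M_w(v,R)$. Each element of the kernel or cokernel of $M_w(v,R)\to M^\dagger(R)$ is killed by a power of $U$.*

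*Proof.* Write $\Omega^+=\Omega T_r$. In a chart, a form of weight $\kappa$ is $\kappa$ times a function independent of the torus variable. So it extends uniquely and boundedly from $\Omega_w(v)$ to $\Omega_w^+(v)$.

By (3), $C(\Omega_w(0))$ lies in the interior of $\Omega_w^+(v_0)$, for a fixed small $v_0$. By $(*)$, so does $C(\Omega_w(v))$ for small $v$. This set also lies over $\mathcal S(v/p)$, so it lies in the interior of $\Omega_w^+(v)$.

Restriction from a domain to a domain in its interior is compact. Hence $U:\operatorname{Cusp}(\Omega_w^+(v))\to\operatorname{Cusp}(\Omega_w(v))$ is compact. Tensoring with $R$, and composing with the extension map and the projector of Theorem 5, proves the first claim.

Now take any $\Omega_{w'}(v')\subset\Omega_w(v)$. By (3), $C^k(\Omega_w(0))$ lies in the interior of $\Omega_{w'}^+(v')$ for large $k$. By $(*)$ and equivariance, $C^k(\Omega^+_w(v''))\subset\Omega_{w'}^+(v')$ for some $v''>0$. Also $C^j(\Omega_w^+(v))\subset\Omega_w^+(v/p^j)$ for all $j$.

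So for large $m$, the operator $U^m$ maps $M_{w'}(v',R)$ to $M_w(v,R)$, compatibly with restriction. This proves the second claim. ∎

Consequently, for a polynomial $\chi$ with unit constant term, $\ker\chi(U)$ is the same in $M_w(v,R)$ and in $M^\dagger(R)$.

**Proof of Theorem B.** Let $\operatorname{Sp}R\subset\mathcal W$ be an affinoid open, with the universal character. By Theorem 5 and Proposition 6, the series $\det(1-zU\mid M_w(v,R))$ is defined and commutes with base change. At each closed point it is determined by the generalized eigenspaces in $M^\dagger$. So it is independent of $w$ and $v$, and defines a Fredholm hypersurface $\mathcal Z$ over $\mathcal W$.

To a piece $(R,\chi)$ of $\mathcal Z$ as in (Sp), attach
$$\mathcal M=\ker\big(\chi(U)\mid M^\dagger(R)\big),\qquad \mathbb T=\operatorname{im}\big(R\otimes\mathbb H\to\operatorname{End}_R\mathcal M\big).$$
The module $\mathcal M$ is finite projective and commutes with every base change. The algebra $\mathbb T$ commutes with flat base change. So the spaces $\operatorname{Sp}\mathbb T$ glue, as in [Bu, §5], to a space $\mathcal E$ finite over $\mathcal Z$.

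We may take $R$ to be a regular domain of dimension $g$. Since $\mathbb T$ is finite and torsion-free over $R$, each irreducible component of $\operatorname{Sp}\mathbb T$ surjects onto $\operatorname{Sp}R$ and has dimension $g$.

Since $\mathcal M$ is finite and faithful over $\mathbb T$, the points above $\kappa$ are exactly the eigensystems in $\mathcal M\otimes_\kappa\mathbb C_p$. By Theorem 5 and Proposition 6, every finite slope eigenform of weight $\kappa$ lies in such a fibre. This identifies the points of $\mathcal E$.

By $(*)$, we can shrink $\operatorname{Sp}R$ and pass to a direct factor of $\mathbb T$ so that $\operatorname{Sp}\mathbb T$ lies in any prescribed neighbourhood of a given point. If the weight map is unramified at the point $x_f$ of $f$, we may therefore assume that $\mathbb T$ is unramified over $R$. Let $\epsilon\in\mathbb T\otimes_R\mathbb T$ be the idempotent of the diagonal.

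Extend scalars to $\mathbb C_p$, lift $f$ to $\tilde f\in\mathcal M$, and put $F=\epsilon(\tilde f\otimes1)\in\mathcal M\otimes_R\mathbb T$. Then $(b\otimes1)F=(1\otimes b)F$ for all $b\in\mathbb T$, and $F$ specializes to $f$ at $x_f$. ∎

**Proof of Theorem A(1)–(4).** By strong approximation, the geometric components of $Y_{\rm Iw}$ correspond to those of $X_{\mathbb Q_p}$, so each meets $\mathcal S(0)$. Hence the germ of $f$ is nonzero. It has finite slope, because the $U_i$ are invertible in the Iwahori–Hecke algebra. So it defines a point $x_f\in\mathcal E$.

Take $\mathcal U=\operatorname{Sp}R$ and $\mathcal E_f=\operatorname{Sp}\mathbb T$ around $x_f$ as above, with the corresponding summand $\mathcal M$. Properties (1)–(4) have just been proved. We choose $\mathcal E_f$ so small that every $|\Theta(U_i)|$ is constant on it. ∎

## 6. Classical weights

Since the slopes are constant on $\mathcal E_f$, part A(5) follows from the next proposition, applied to $W=\mathcal M\otimes_\mu\mathbb Q_p$.

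**Proposition 7.** *Let $\mu$ be dominant, and let $W$ be a finite-dimensional $\mathbb H$-stable space of overconvergent cusp forms of weight $\mu$. Suppose that the slopes of $U_i$ on $W$ are $<m_i-m_{i+1}+1$ for $i<g$, and those of $U_g$ are $<m_g-d$. Then $W$ consists of classical cusp forms.*

*Proof.* **Step 1: slopes are nonnegative.** A germ vanishing on $\Sigma$ vanishes on some $\Omega_w(0)$, because $\mathrm{Iw}$ is Zariski dense in $J_w$. It is then zero by analytic continuation. So $\sup_\Sigma|f|$ is a norm on germs.

This is the norm of the $p$-adic modular form obtained by evaluating $f$ on canonical bases. By (Int), the $U_i$ do not increase it. So their slopes on germs are nonnegative. In particular, we may assume $m_g>0$.

**Step 2: $W$ consists of sections of $\omega^\mu$.** View $f\in W$ as a function on an open subset of $P^{\rm an}$. It is a highest weight vector of weight $\mu$ for the action of $\mathfrak{gl}_g$ by right translation.

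Fix $i<g$, and put $k=m_i-m_{i+1}+1$ and $\theta=(E_{i+1,i})^k$, where $E_{i+1,i}$ is the elementary matrix. By the usual $\mathfrak{sl}_2$ identity, $\theta f$ is killed by $\operatorname{Lie}N^+$. So it is again a cuspidal germ along $\Sigma$.

Conjugation by $t=\operatorname{diag}(1_i,p^{-1}1_{g-i})$ multiplies $E_{i+1,i}$ by $p^{-1}$. Hence
$$U_i\theta=p^{-k}\theta U_i .$$
The slopes of $U_i$ on $\theta W$ are therefore negative, and so $\theta W=0$.

These relations, for all $i<g$, define the finite-dimensional irreducible module $L(\mu)$ with highest weight vector $v_\mu$ [Hu, Theorem 21.4]. So for each frame $e$ there is a linear form $\ell_e$ on $L(\mu)$, analytic in $e$, such that
$$(\xi f)(e)=\ell_e(\xi v_\mu)\qquad\text{for all }\xi\text{ in the enveloping algebra}.$$
Thus $f(e\gamma)$ and the algebraic function $\ell_e(\gamma v_\mu)$ have the same Taylor series at $\gamma=1$.

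By Proposition 6 with $r=1/2$, we may take $f$ to be defined on $\Omega_1(v)$. Since $N_1^-$ is a single polydisc, the two functions agree on the whole fibre. So $f$ is a section of $\omega^\mu$ over $\mathcal S(v)$.

By (Cl), $W$ consists of classical forms. By Koecher's principle they extend to $\bar S_{\mathbb Q_p}$.

**Step 3: vanishing on the whole boundary.** So far we know only that these forms vanish on $D\cap\mathcal S(0)$. Let $\|f\|_\partial$ be the supremum of $|f(x,e)|$ over boundary points $x\in\bar S[0]$ and integral bases $e$ of $\operatorname{Lie}G_x$.

Let $y\in\bar C_{\tau_g}^{\rm an}$ lie over $\bar S[0]$. We claim that either $p_2y\in\mathcal S(0)$ or $|\det d\pi|\le p^{-1}$. Both conditions are closed, so we may check this off the boundary. There $|\det d\pi|^{-1}$ is the degree of the isogeny of formal tori $\hat G\to\hat G'$. If this degree is $1$, then $H_g'=\pi(A[p])=\hat G'[p]$, so $p_2y\in\mathcal S(0)$. This proves the claim.

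At a boundary point, the terms of the first kind contribute zero to $U_gf$. For a term of the second kind, write $d\pi(e)=e'b$, with $e'$ an integral basis and $b$ an integral upper triangular matrix. Then $|\mu(b)|\le|\det b|^{m_g}\le p^{-m_g}$. Hence
$$\|U_gf\|_\partial\le p^{\,d-m_g}\|f\|_\partial\qquad(f\in W).$$

All slopes of $U_g$ on $W$ are $<m_g-d$, so this seminorm vanishes on $W$. Every geometric component of the boundary of $\bar S_{\mathbb Q_p}$ maps onto a component of $D$. By (FC1) it therefore meets $\bar S[0]$ in a nonempty domain. So every $f\in W$ vanishes on the whole boundary. ∎

This completes the proof of Theorems A and B.
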